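# Short completeness proofs for indeterministic causal models, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbero states that two proof systems, A and B, are sound and strongly complete for counterfactuals under indeterministic causal laws. We give short proofs that both systems, exactly as printed, are strongly complete. We also show that neither is sound. We then correct the axioms and prove soundness and strong completeness for the same languages, semantics and classes of models. One argument covers nested and unnested counterfactuals, over singleton models and over arbitrary teams. It also settles two questions that Barbero left open.

## 1. Known results and what is new

Halpern [7] axiomatized interventionist counterfactuals for deterministic causal models and suggested allowing multivalued laws. Briggs [6] treated nested counterfactuals in acyclic deterministic models. Beckers [4] axiomatized acyclic nondeterministic models under a different semantics.

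Barbero [1] allows laws that are multivalued, partial and cyclic. He also allows a set of possible states, called a *team*. Following Barbero and Galliani [2], an intervention leaves its nondescendants unchanged.

Write $\mathcal H$ for the unnested language and $\mathcal H^+$ for the right-nested one. Write $\models$ for consequence over all models and $\models^1$ for consequence over singleton models. The main theorems of [1, §§4 and 6] state:

$$\Gamma\models^1\varphi\iff\Gamma\vdash_{\mathsf A}\varphi\qquad(\Gamma\cup\{\varphi\}\subseteq\mathcal H),\tag{A}$$

$$\Gamma\models\varphi\iff\Gamma\vdash_{\mathsf B}\varphi\qquad(\Gamma\cup\{\varphi\}\subseteq\mathcal H^+).\tag{B}$$

I know of no arguments for these other than those in [1]. The argument for (B) uses (A) and about twenty further results. These include a conservativity theorem, a unique-extension theorem, and a representation lemma for an auxiliary Kripke semantics over varying signatures.

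We prove the following, using no result of [1].

**Theorem 1.** *The completeness directions ($\Rightarrow$) of (A) and (B) hold for every signature, for the systems exactly as printed.*

**Proposition 2.** *The soundness directions ($\Leftarrow$) of (A) and (B) are false. Both fail in an acyclic singleton model with three binary variables.*

So the printed equivalences cannot be proved, and the axioms must change. The completeness arguments in [1] are also affected, because they invoke the soundness of the faulty axiom. Section 5 defines a corrected system $\mathsf C$, and an extension $\mathsf C^1$ by two of Barbero's axioms, for which the full statement holds.

**Theorem 3.** *Let $\mathcal L$ be $\mathcal H$ or $\mathcal H^+$. For every signature and all $\Gamma\cup\{\varphi\}\subseteq\mathcal L$,*

$$\Gamma\models\varphi\iff\Gamma\vdash_{\mathsf C}\varphi,\qquad\qquad\Gamma\models^1\varphi\iff\Gamma\vdash_{\mathsf C^1}\varphi,$$

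*where derivations use only formulas of $\mathcal L$.*

Two of these four cases are the corrected (A) and (B). The case of $\mathcal H$ over all models is left open in [1]. That paper also leaves open how to avoid its axiom J17, whose instances are defined through the satisfaction relation. The axioms of $\mathsf C$ mention neither satisfaction nor any particular laws or graph.

From Halpern [7] we borrow two ideas: reading a law off a maximal consistent set by fixing all variables but one, and inducting on the number of unfixed variables. The new idea is to take the *largest* parent graph that the maximal consistent set does not refute, whereas [1] takes the graph of visible dependencies.

## 2. Models and formulas

Fix a signature: a finite nonempty set $V$ of variables, partitioned into *external* variables $E$ and *internal* variables $I$, each with a finite nonempty range. The letters $s,t,u$ denote assignments of values to all of $V$. An *intervention* $a$ is a partial assignment, possibly empty.

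A *law component* $F$ gives each variable $Y$ a set of *parents* $PA_Y\subseteq V\setminus\{Y\}$ and specifies which assignments *obey* $Y$. Whether $t$ obeys $Y$ may depend only on the values of $t$ on $PA_Y\cup\{Y\}$. External variables have no parents and are obeyed by every assignment. An assignment obeys a set of variables if it obeys each member.

A *model* is a pair $M=(S,F)$, where the *team* $S$ is a possibly empty set of assignments that obey $V$. It is a *singleton model* if $|S|=1$.

A set $N\subseteq V$ is *closed* if it contains the parents of its members. Let $N^\circ$ be the largest closed subset of $N$. Equivalently, $N^\circ$ is the set of nondescendants of $V\setminus N$.

For an intervention $a$, put $N=V\setminus\operatorname{dom}a$. The set $M_a$ of *outcomes* of $a$ consists of the assignments $t$ extending $a$ such that

$$t\text{ obeys }N,\text{ and either }N^\circ=\emptyset\text{ or }t\text{ agrees on }N^\circ\text{ with some member of }S.\tag{1}$$

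In particular $M_\emptyset=S$.

Let $F^a$ be obtained from $F$ by making the variables in $\operatorname{dom}a$ parentless and obeyed by every assignment. In [1] these variables are relabelled as external. This gives the same truth values, so we keep the signature fixed.

Formulas of $\mathcal H^+$ are built from atoms $Y=y$ using $\neg$, $\wedge$ and the operators $[a]$. In $\mathcal H$, the operator $[a]$ applies only to modal-free formulas. The connectives are classical, and

- $M\models Y=y$ iff $s(Y)=y$ for all $s\in S$;
- $M\models[a]\varphi$ iff $(\{t\},F^a)\models\varphi$ for all $t\in M_a$.

(The second clause is misprinted with $F$ for $F^a$ in [1, §3.2]. The form above is the one used in [1, §§5–6].)

Put $\langle a\rangle=\neg[a]\neg$, $\Box=[\emptyset]$ and $\Diamond=\langle\emptyset\rangle$. Used as a formula, a partial assignment stands for the conjunction of its atoms, or for $\top$ if it is empty. Our main abbreviation is

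$$R(t,N):=\langle\,t|_{V\setminus N}\,\rangle\;t|_N .$$

It says that $t$ might result when all variables outside $N$ are fixed as in $t$. Thus **$M\models R(t,N)$ iff (1) holds**. Note that $R(t,V)$ is $\Diamond t$. We write $R(t,Y)$ for $R(t,\{Y\})$ and $N-Y$ for $N\setminus\{Y\}$.

## 3. A common lemma

The *base system* has modus ponens, and necessitation: from $\vdash\varphi$ infer $\vdash[a]\varphi$, provided this formula is in the language. Its axioms are the tautologies, the K axiom for each $[a]$, and the following, labelled as in [1].

- **I1′.** $[a]\neg(Y=y\wedge Y=y')$, for $y\ne y'$.
- **I2.** $[a]\bigvee_y Y=y$.
- **I3.** $R(t,N)\to R(t,N-Y)$.
- **I4.** $[a]\,Y=a(Y)$, for $Y\in\operatorname{dom}a$.
- **I7.** $Y=y\leftrightarrow\Box\,Y=y$.
- **I9.** $R(t,\emptyset)$.

Except for I1′, these are instances of axioms of both A and B. All are valid. Indeed, I3 and I9 follow from (1), since $(N-Y)^\circ\subseteq N^\circ$, and the others are immediate. Necessitation preserves validity over all models and over singleton models, because $[a]\varphi$ evaluates $\varphi$ only in singleton models.

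We abbreviate "maximal consistent set" to MCS. If $\Gamma\nvdash\varphi$, then $\Gamma\cup\{\neg\varphi\}$ extends to an MCS by Lindenbaum's lemma. So strong completeness follows once every MCS has a model in the relevant class.

For an MCS $\Delta$, put
$$\Delta_a=\{t:\langle a\rangle t\in\Delta\}.$$
Say that $M$ and $\Delta$ *agree on* $\varphi$ if $M\models\varphi\iff\varphi\in\Delta$.

**Lemma 4.** *Let $\Delta$ be an MCS of a system extending the base system.*

*(a) For modal-free $\eta$, we have $\langle a\rangle\eta\in\Delta$ iff some member of $\Delta_a$ satisfies $\eta$. Dually, $[a]\eta\in\Delta$ iff all members do.*

*(b) If $M$ and $\Delta$ agree on every $R(t,N)$, then $M_a=\Delta_a$ for all $a$, and they agree on all of $\mathcal H$.*

*Proof.* (a) Let $\kappa$ be the modal-free formula saying that each variable has exactly one value. By I1′ and I2, $\vdash[a]\kappa$. The formula $\kappa\to(\eta\leftrightarrow\bigvee_{t\models\eta}t)$ is a tautology. Necessitation and K therefore give $\vdash\langle a\rangle\eta\leftrightarrow\bigvee_{t\models\eta}\langle a\rangle t$.

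(b) By I4 and (a), every member of $\Delta_a$ extends $a$. By (a) again, $t\in\Delta_a$ iff $t$ extends $a$ and $R(t,V\setminus\operatorname{dom}a)\in\Delta$. Hence $\Delta_a=M_a$. Now $M$ and $\Delta$ agree on each $[a]\eta$ by (a), on atoms by I7, and so on their Boolean combinations. ∎

## 4. The printed systems

We need the following further axioms of A, written in our notation, with $y\neq y'$.

- **I1b.** $Y=y\to\neg\,Y=y'$.
- **I2b.** $\bigvee_yY=y$.
- **I6.** $R(t,N-X)\wedge R(t,N-Y)\to R(t,N)$, for distinct $X,Y\in N$.
- **I8.** $R(t,Y)\leftrightarrow\Diamond\,Y=t(Y)$, for $Y\in E$.
- **I10.** $\Diamond\top$.

For a law component $F$, let $\Phi^F$ be the conjunction, over all $t$ and all $Y\in I$, of $R(t,Y)$ if $t$ obeys $Y$ and of $\neg R(t,Y)$ otherwise. Such characteristic formulas also appear in [3]. We need the following axiom instances of B.

- **I1.** $\Box\,Y=y\to\Box\neg\,Y=y'$, for $y\neq y'$.
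- **J6.** $s\to\theta$, for each instance $\theta$ of I6.
- **J14.** $\Diamond\langle a\rangle\psi\leftrightarrow\langle a\rangle\psi$.
- **J16.** $\bigvee_F\Phi^F$.
- **J17.** $\Phi^F\to\big(\Box\psi\leftrightarrow\Box\bigvee\{t:(\{t\},F)\models\psi\}\big)$.

Both systems prove I1′, so Lemma 4 applies to them. In A, apply necessitation to I1b. In B, axioms I9 and J14 give $\Diamond\langle t\rangle\top$, and hence $\vdash_{\mathsf B}\Diamond\top$. By I7 and I1, the formula $Y=y\wedge Y=y'$ implies $\Box\bot$. So B refutes this formula, and necessitation gives I1′.

### Proof of Theorem 1 for A

Let $\Gamma$ be an MCS. By I10, I2b, I7 and Lemma 4(a), $\Gamma_\emptyset$ is a singleton $\{s\}$. By I3, I9, I6 and induction on $|N|$,

$$R(t,N)\in\Gamma\iff R(t,Y)\in\Gamma\text{ for all }Y\in N.\tag{2}$$

Give each internal $Y$ *all* other variables as parents, and let $t$ obey $Y$ iff $R(t,Y)\in\Gamma$. Since $R(s,V)\in\Gamma$, this defines a model $M=(\{s\},F)$.

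We check that $M$ and $\Gamma$ agree on $R(t,N)$. If $N=V$, both accept it exactly when $t=s$. If $N\ne V$, then $N^\circ=N\cap E$. So (1) says that $t$ obeys $N\cap I$ and agrees with $s$ on $N\cap E$. By the definition of $F$ and I8, this is the right side of (2). Lemma 4(b) gives $M\models\Gamma$. ∎

### Proof of Theorem 1 for B

Let $\Gamma$ be an MCS. By J16, it contains some $\Phi^F$. Put $S=\Gamma_\emptyset$, which is nonempty because $\Diamond\top\in\Gamma$. If $s\in S$, then I3 puts every $R(s,Y)$ in $\Gamma$, so $s$ obeys all laws of $F$. Thus $M=(S,F)$ is a model.

Let $\psi$ be an atom or a formula $[a]\chi$. Then

$$\psi\in\Gamma\iff\Box\psi\in\Gamma\iff(\{s\},F)\models\psi\text{ for all }s\in S\iff M\models\psi .$$

The first step is I7 or the dual of J14. The second is J17 with Lemma 4(a). For atoms, the third is the definition of truth. For $[a]\chi$, it holds because (1) and $S\neq\emptyset$ give $M_a=\bigcup_{s\in S}(\{s\},F)_a$.

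Every formula is a Boolean combination of such $\psi$, so $M\models\Gamma$. ∎

### Proof of Proposition 2

Take binary variables $X,Y,Z$, with $X,Y$ external. Give $Z$ the parents $X,Y$ and the law $Z\le X\cdot Y$. Thus $Z$ is a coin that is tossed when both switches are on. Let the team be $\{s\}$ with $s=(1,1,0)$.

Setting $X=1$ leaves $Y$ unchanged and tosses the coin again, and symmetrically for $Y=1$. So the model satisfies

$$\langle X=1\rangle(Y=1\wedge Z=1)\quad\text{and}\quad\langle Y=1\rangle(X=1\wedge Z=1).$$

It does not satisfy $\Diamond(X=1\wedge Y=1\wedge Z=1)$. Hence I6 fails for $t=(1,1,1)$ and $N=V$, an instance that [1] explicitly allows. Since the model satisfies $s$, axiom J6 fails too. ∎

The soundness proof in [1] uses the identity $\mathbf N_{\mathbf X}=\mathbf N_{\mathbf XY}\cup\mathbf N_{\mathbf XV}$ between sets of nondescendants. This fails when the two added variables have a common descendant that is not a descendant of $\mathbf X$. System B has a second defect: it proves $\Diamond\top$, which is false in empty models.

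## 5. The corrected system

Let $\pi=a_1\dots a_k$ be a sequence of interventions, with $k\ge0$. Write $[\pi]$ for $[a_1]\cdots[a_k]$, and define $\langle\pi\rangle$ and $F^\pi$ by iteration in the same way. For $k=0$, both $[\pi]\varphi$ and $\langle\pi\rangle\varphi$ mean $\varphi$, and $F^\pi=F$. Let $I_\pi$ be the set of internal variables that no $a_i$ sets.

For $Y\in N\cap I_\pi$ and $X\notin N$, call the formula

$$\bigwedge_{Z\in N\cap I_\pi}R(t,Z)\;\wedge\;\langle\pi\rangle\big(R(t,N-Y)\wedge\neg R(t,N)\big)\tag{3}$$

a *witness against* the edge $(X,Y)$. It says that $t$ satisfies the laws still in force on $N$, yet becomes possible only once $Y$ is fixed too.

**Lemma 5.** *If $(S,F)$ satisfies a witness against $(X,Y)$, then $X\notin PA_Y$.*

*Proof.* By the first part of (3), $t$ obeys $N$ in $F^\pi$. By the second part, some model with law component $F^\pi$ satisfies $R(t,N-Y)$ but not $R(t,N)$. By (1), this forces $(N-Y)^\circ\ne N^\circ$ in $F^\pi$, so $Y\in N^\circ$. Hence all parents of $Y$ in $F^\pi$ lie in $N$. As $Y\in I_\pi$, these are also its parents in $F$. ∎

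System $\mathsf C$ is the base system together with four schemes.

- **C1.** $w\to(R(t,Y)\leftrightarrow R(u,Y))$, where $w$ is any witness against $(X,Y)$, and $t,u$ differ only at $X$.
- **C2.** $\Omega\to[\pi]\big(R(t,N)\leftrightarrow\Diamond\,t|_N\big)$, where $N\neq\emptyset$, and $\Omega$ is a conjunction of witnesses, one against each $(X,Y)$ with $X\notin N$ and $Y\in N\cap I_\pi$.
- **C3.** $\langle a\rangle R(t,Y)\to R(t,Y)$, for $Y\in I\setminus\operatorname{dom}a$.
- **C4.** $[a]\Diamond\top$.

Each witness in C1 and C2 may have its own parameters $\pi,t,N$.

Scheme C1 says that a law ignores non-parents. Scheme C2 says that a closed set is unaffected by interventions outside it, and it includes I8. Scheme C3 is one direction of Barbero's J10, and C4 follows from his J12.

In $\mathcal H$ we keep only the unnested instances. So C3 and C4 disappear, and every $\pi$ has length $0$. In either language, $\mathsf C^1$ is $\mathsf C$ plus I2b and I10.

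## 6. Proof of Theorem 3

### Soundness

The base system was checked in Section 3.

*C1.* By (1), the truth of $R(t,Y)$ depends only on the values of $t$ on $PA_Y\cup\{Y\}$. Apply Lemma 5.

*C2.* If $\Omega$ holds, then $N$ is closed in $F^\pi$ by Lemma 5. In any model $(S',F^\pi)$, an assignment that agrees on $N$ with a member of $S'$ therefore obeys $N$. Since $N^\circ=N\neq\emptyset$, condition (1) reduces to this agreement, which is what $\Diamond\,t|_N$ says.

*C3.* Suppose $u\in M_a$ and $(\{u\},F^a)\models R(t,Y)$. Then $t$ obeys $Y$. If $Y$ has a parent, then $\{Y\}^\circ=\emptyset$ and we are done. Otherwise $t(Y)=u(Y)$ and $Y\in(V\setminus\operatorname{dom}a)^\circ$. So $u(Y)=s(Y)$ for some $s\in S$, and again $M\models R(t,Y)$.

*C4.* Singleton teams are nonempty.

Finally, I2b and I10 together hold in exactly the singleton models. So $\mathsf C^1$ is sound for that class. Also, any model of an MCS of $\mathsf C^1$ is a singleton. Since such a set is also an MCS of $\mathsf C$, it remains to find a model for each MCS $\Gamma$ of $\mathsf C$.

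### Completeness

Define $F$ as follows. For internal $Y$ and $X\neq Y$:

- $X$ is a parent of $Y$ unless $\Gamma$ contains a witness against $(X,Y)$;
- $t$ obeys $Y$ iff $R(t,Y)\in\Gamma$.

By C1, changing non-parents one at a time does not affect obedience. So $F$ is a law component.

In $\mathcal H^+$, an *$a$-successor* of an MCS $\Delta$ is an MCS containing $\{\psi:[a]\psi\in\Delta\}$. Say that $\Delta$ is *reached by* $\pi=a_1\dots a_k$ if there is a chain $\Gamma=\Delta^0,\dots,\Delta^k=\Delta$ in which each $\Delta^i$ is an $a_i$-successor of $\Delta^{i-1}$. In that case

$$[\pi]\psi\in\Gamma\Rightarrow\psi\in\Delta,\qquad\qquad\psi\in\Delta\Rightarrow\langle\pi\rangle\psi\in\Gamma.\tag{4}$$

In $\mathcal H$, consider only $k=0$ and $\Delta=\Gamma$.

We show that $M(\pi,\Delta):=(\Delta_\emptyset,F^\pi)$ is a model of $\Delta$ whenever $\Delta$ is reached by $\pi$. The case $k=0$ then proves the theorem. In Steps 1–3, "obeys", "closed" and $N^\circ$ refer to $F^\pi$.

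**Step 1. If $R(t,N)\in\Delta$, then $t$ obeys $N$.**

Only variables $Y\in N\cap I_\pi$ need checking. By I3, $R(t,Y)\in\Delta$. Applying C3 backwards along the chain gives $R(t,Y)\in\Gamma$, as required.

Taking $N=V$ shows that $M:=M(\pi,\Delta)$ is a model.

**Step 2. If $N$ is closed and nonempty, then $R(t,N)\in\Delta$ iff $t$ agrees on $N$ with a member of $\Delta_\emptyset$.**

By the definition of parents, $\Gamma$ contains all the witnesses that C2 requires. By (4), $\Delta$ contains $R(t,N)\leftrightarrow\Diamond\,t|_N$. Apply Lemma 4(a).

**Step 3. $M$ and $\Delta$ agree on every $R(t,N)$.**

Suppose $R(t,N)\in\Delta$. Then $t$ obeys $N$ by Step 1, and $R(t,N^\circ)\in\Delta$ by I3. If $N^\circ\neq\emptyset$, apply Step 2 to it. This gives (1).

For the converse, suppose it fails for $t$. Choose $N$ minimal such that $M\models R(t,N)$ but $R(t,N)\notin\Delta$. By I9, $N\ne\emptyset$. We have two facts:

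- $R(t,N-Y)\in\Delta$ for every $Y\in N$, by minimality and the validity of I3;
- $R(t,Z)\in\Gamma$ for every $Z\in N\cap I_\pi$, because $t$ obeys $N$.

By (4), $\Gamma$ therefore contains the witness (3) for every $Y\in N\cap I_\pi$. So no such $Y$ has a parent outside $N$, which means that $N$ is closed. Now (1) and Step 2 give $R(t,N)\in\Delta$, a contradiction.

By Lemma 4(b), $M_a=\Delta_a$ for all $a$, and $M$ agrees with $\Delta$ on $\mathcal H$. **This completes the proof for $\mathcal H$.**

**Step 4. Nested formulas.**

We use the usual existence lemma of normal modal logic [5, §4.2]:

$$[a]\varphi\in\Delta\iff\varphi\text{ belongs to every }a\text{-successor of }\Delta.\tag{5}$$

For the nontrivial direction, suppose $[a]\varphi\notin\Delta$. Then $\{\psi:[a]\psi\in\Delta\}\cup\{\neg\varphi\}$ is consistent, by necessitation and K. It extends to a successor that omits $\varphi$.

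Next, *the teams $\Delta'_\emptyset$ of the $a$-successors $\Delta'$ of $\Delta$ are exactly the singletons $\{t\}$ with $t\in\Delta_a$.* By I2, each successor contains some assignment $t$, and then $\langle a\rangle t\in\Delta$. Conversely, each $t\in\Delta_a$ belongs to some successor, by (5). Finally, if a successor $\Delta'$ contains $t$, then I7 and Lemma 4(a) give $\Delta'_\emptyset\subseteq\{t\}$, and C4 gives equality.

We now prove that $M(\pi,\Delta)$ and $\Delta$ agree on $\varphi$, by induction on $\varphi$, for all $\pi$ and $\Delta$ at once. Atoms were handled in Step 3, and the Boolean cases are immediate. For the modal case,

$$\begin{aligned}
[a]\varphi\in\Delta
&\iff\varphi\in\Delta'\text{ for every }a\text{-successor }\Delta'\\
&\iff M(\pi a,\Delta')\models\varphi\text{ for every }a\text{-successor }\Delta'\\
&\iff(\{t\},F^{\pi a})\models\varphi\text{ for every }t\in\Delta_a\\
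&\iff M(\pi,\Delta)\models[a]\varphi .
\end{aligned}$$

The four steps use, in order, (5), the induction hypothesis, the preceding paragraph, and $M_a=\Delta_a$. Hence $(\Gamma_\emptyset,F)\models\Gamma$. ∎
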